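\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\begin{document}

\begin{center} {\bf \Large Minimal diagrams of free links} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\sc Abstract.} {\small We show that minimal diagrams of a free link need not be related by third Reidemeister moves, and that passing from one to another may require linearly many additional crossings.}

\section{Introduction}

The subject of this paper is the uniqueness problem for minimal diagrams of free links. A {\em diagram} is a finite collection of cyclic words, possibly empty ones, in which every letter occurs twice altogether. The words are called {\em components} and the letters {\em crossings}. Two diagrams are isomorphic if they differ by renaming the letters, reordering the words, and reversing some of the words. The three Reidemeister moves are as follows.
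\begin{enumerate}
\item[$\Omega_1$.] Erase a letter whose two occurrences are adjacent.
\item[$\Omega_2$.] Erase letters $x,y$ whose occurrences form two disjoint subwords, each equal to $xy$ or $yx$.
\item[$\Omega_3$.] Given three disjoint subwords of length two on the letters $\{x,y\}$, $\{y,z\}$, $\{x,z\}$, transpose the letters in each of them.
\end{enumerate}
Two diagrams are {\em equivalent} if they are joined by a sequence of these moves, their inverses, and isomorphisms. An equivalence class is a {\em free link}. A diagram is {\em minimal} if no equivalent diagram has fewer crossings.

Free links go back to Turaev's homotopy of Gauss words and phrases \cite{Tu1,Tu2}. They are what remains of virtual links when one forgets the signs and the arrows in Gauss diagrams. The problem list of Fenn, Ilyutko, Kauffman, and Manturov \cite{FIKM} contains the conjecture that some free link has several minimal representatives. Since $\Omega_3$ preserves the number of crossings, we understand this modulo $\Omega_3$. Our main theorem confirms the conjecture and shows that minimal diagrams can be very far apart.

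\begin{theorem}\label{main}
\begin{enumerate}
\item There is a two-component free link with two minimal diagrams that are not related by moves $\Omega_3$ and isomorphisms.

\item Let $m\geq 3$ and let $a$ be a power of $2$. There is a free link with $m!/2$ minimal diagrams, each having
$$n=(m+2)(2^m-1)\,a+a-m$$
crossings, such that every sequence of moves joining two of them contains a diagram with at least $n+a/16$ crossings.
\end{enumerate}
\end{theorem}

For $m=3$ the number of additional crossings exceeds $n/576$. At the end of the paper we check that linear growth is the true order for these examples, and deduce that no finite set of local moves connects minimal diagrams.

Non-trivial free knots, that is, one-component free links, were found by Manturov \cite{Ma1} and Gibson \cite{Gi}. For results on minimality and uniqueness of special classes of diagrams we refer to \cite{Ma1,Ma2,BHL,KM}. Our examples exchange two parallel cables of different sizes. This exchange is a known source of non-uniqueness for curves on a fixed surface \cite{HS} and for flat virtual links \cite{Fr}; compare also the shortest elements in conjugacy classes of symmetric groups \cite{GP}. For free links there is no surface to carry the moves, and the work lies in the lower bounds.

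The exchange needs at least two components. We do not settle the uniqueness problem for free knots, nor the problem of algorithmic recognition also posed in \cite{FIKM}.

Minimality is proved with a variant of Manturov's parity bracket \cite{Ma1,Ma2}. For the second claim we lift a given sequence of moves to a tower of double coverings, in which the cables split into separate strands, and examine the moment when the exchange is half done. The use of coverings and iterated parities comes from \cite{Tu1,Ma2}.

\section{Preliminaries on diagrams}

We regard a diagram as a $4$-valent graph. Its vertices are the letters, its edges join consecutive occurrences, and an empty word is a circle without vertices. The two half-edges at one occurrence of a letter are {\em opposite}. A {\em $k$-gon} is a simple cycle of length $k$ that uses two non-opposite half-edges at each of its vertices; its edges are called {\em sides}. The moves $\Omega_1,\Omega_2,\Omega_3$ are performed on monogons, bigons, and triangles, respectively.

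To {\em smooth} a crossing is to remove it and join its half-edges in two non-opposite pairs. There are two smoothings of each crossing, and neither increases the number of components by more than one. A smoothing at a vertex of a $k$-gon is {\em closing} if it joins the two sides meeting there, and {\em opening} otherwise.

A sequence of moves identifies the components of all its terms and transports their orientations. We keep the names of components along a sequence. For distinct components $X,Y$ let $[X,Y]$ be the number of their common crossings. Its parity is preserved by the moves. To {\em erase} a component is to delete its word and all occurrences of its letters. After this operation every move becomes a move of the same type or the identity.

\section{Counting states}

\begin{definition} Let $D$ be an oriented diagram and $c\in\Z_2$. A $c$-labeling of $D$ assigns an element of $\Z_2$ to every edge and every circle so that opposite half-edges have labels differing by $c$. The parity of a crossing is $c$ plus the sum of the labels of the two edges entering it.
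\end{definition}

\begin{lemma}\label{par} Every move transports $c$-labelings and preserves the parities of the surviving crossings. The vertex of a monogon is even, the vertices of a bigon have the same parity, and a triangle has $0$ or $2$ odd vertices.
\end{lemma}

\begin{proof} A side of a polygon and the edges preceding and following it have labels of the form $\lambda,\lambda+c,\lambda$. So the labels outside the polygon extend over the result of the move or of its inverse. Each side contributes $\lambda+(\lambda+c)=c$ to the sum of the entering labels at the vertices. Hence the sum of the parities of the vertices of a $k$-gon is $kc+kc=0$. Finally, $\Omega_3$ adds $c$ to both entering labels at each vertex of the triangle.
\end{proof}

\begin{definition} A diagram is rigid if it has no circles, monogons, bigons, or triangles. A state of a labeled diagram $D$ prescribes a smoothing at every even crossing and at some, possibly none, of the odd ones. The other crossings are kept. For a rigid diagram $G$, let $\langle D\rangle_G\in\Z_2$ be the number modulo $2$ of states turning $D$ into a diagram isomorphic to $G$.
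\end{definition}

In Manturov's bracket all odd crossings are kept. Allowing them to be smoothed, as in the nil-Coxeter solution of the Yang--Baxter equation \cite{FS}, spares us a reduction modulo $\Omega_2$.

\begin{lemma}\label{inv} The number $\langle D\rangle_G$ is preserved by the moves.
\end{lemma}

\begin{proof} Fix a state outside the polygon of the move. Local states that produce a circle, a monogon, or a bigon may be discarded. For $\Omega_1$ the only remaining local state gives the result of the move.

For $\Omega_2$ every remaining local state opens at least one vertex. Opening both gives the result of the move. The two states that open one vertex and close the other give the same diagram and cancel. If the vertices are odd, the same holds for the two states that open one vertex and keep the other.

For $\Omega_3$, number the six ends of the fragment modulo $6$ so that its strands join $i$ to $i+3$ and its vertices carry the ends $\{1,2\}$, $\{3,4\}$, $\{5,6\}$. The fragment after the move is obtained by adding $3$ to all numbers. We sort the local states by the number of vertices kept, which is at most two.

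Case 1: two vertices are kept. The third, say $\{1,2\}$, must be opened. We obtain arcs $15$ and $24$ crossed by the strand $36$, the crossing with $24$ being nearer to $3$. Adding $3$ does not change this fragment.

Case 2: one vertex is kept. Let $T_i$ consist of an arc joining $i$ to $i+1$ and two arcs, crossing once, that join $i+2$ to $i+4$ and $i+3$ to $i+5$. Keep the vertex $\{i,i+1\}$. Closing both other vertices gives a monogon, and the three other choices give $T_{i+2},T_{i+3},T_{i+4}$. After the move they give the other three $T_j$. So the contributions before and after the move differ by that of $T_1+\dots+T_6$, whichever vertex is kept. The number of odd vertices is even, and these differences cancel.

Case 3: no vertex is kept. Three closings give a circle. The three states with one opening all give the arcs $12,34,56$, and three openings give $23,45,61$. Each of these two fragments thus occurs an odd number of times, and adding $3$ interchanges them. Two openings give $12,45,36$ or a rotation of it, which is unchanged by adding $3$.
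\end{proof}

\begin{corollary}\label{low} Suppose that $\langle D\rangle_G=1$, that $G$ has $g$ crossings, and that $G$ has $r$ more components than $D$. Then every labeled diagram obtained from $D$ by moves has at least $g$ odd crossings and at least $g+r$ crossings in all.
\end{corollary}

Indeed, some state of such a diagram gives $G$. It keeps $g$ odd crossings and smooths at least $r$ others.

\section{Bands}

\begin{definition} Components $K_h=y_{1h}y_{2h}\dots y_{lh}$, $h=1,\dots,N$, of a diagram $G$ form a band if the following two conditions hold. First, for each $k$ the letters $y_{k1},\dots,y_{kN}$ are distinct and their other occurrences form the subword $y_{k1}\dots y_{kN}$ or its reverse. The edges inside these subwords are called rungs. Second, the edge of $K_h$ from $y_{lh}$ to $y_{1h}$, called its last edge, is not a rung.
\end{definition}

Let $w$ be a word in the standard generators $s_1,\dots,s_{N-1}$ of the symmetric group $S_N$. Cut the last edges of a band and insert the braid diagram of $w$, without over- and undercrossing data. Denote the result by $G[w]$.

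\begin{lemma}\label{band} If $w$ and $w'$ represent conjugate permutations, then $G[w]$ and $G[w']$ are equivalent.
\end{lemma}

\begin{proof} The Coxeter relations of $S_N$ are realized by $\Omega_2$, $\Omega_3$, and isomorphisms. It remains to join $G[ws_h]$ to $G[s_hw]$. The final crossing $t$ of $ws_h$ forms a triangle with $y_{1h}$ and $y_{1,h+1}$. Perform $\Omega_3$ and interchange the names of these two letters. The effect is to move $t$ past the first rung between $K_h$ and $K_{h+1}$. After $l$ such moves $t$ stands in front of $w$.
\end{proof}

\section{A link with two components}\label{two}

Let $p\mapsto p^*$ be the involution $(13)(24)(57)(68)$ of $\{1,\dots,8\}$. Take $36$ letters $z_p(i,j)=z_{p^*}(j,i)$, where $i,j\in\{1,2,3\}$. Let $B_p(i)$ be the word
$$z_p(i,1)\,z_p(i,2)\,z_p(i,3)$$
for $p\in\{3,5,6,7,8\}$ and its reverse for $p\in\{1,2,4\}$. Let $G$ be the diagram with components
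$$K_i=B_1(i)B_2(i)\dots B_8(i),\qquad i=1,2,3.$$
They form a band, since the other occurrences of $z_p(1,j),z_p(2,j),z_p(3,j)$ make up $B_{p^*}(j)$.

\begin{lemma}\label{rigid} The diagram $G$ is rigid.
\end{lemma}

\begin{proof} The rungs form four disjoint $3\times3$ grids, one for each pair $\{p,p^*\}$. Call the other edges long. A long edge leads from some $B_p(i)$ to $B_{p+1}(i)$, with indices modulo $8$, and we say that it has type $p$. It joins a grid with odd indices to a grid with even ones. Grids have no cycles shorter than $4$, so a cycle of length at most $3$ contains exactly two long edges.

These edges have a common vertex and use different occurrences of it. Hence that vertex is a corner of a grid, and both edges lie on $K_1\cup K_3$. Their other ends are then corners too. Two corners are never joined by a rung, so the cycle has length $2$.

Its edges use both occurrences of both vertices, so their types are $1,3$ or $5,7$. An edge of type $1$ joins $z_1(i,1)$ to $z_2(i,3)$, and an edge of type $5$ joins $z_5(i,3)$ to $z_6(i,1)$. In either case the other occurrences of the two letters lie on different components and are not joined by an edge.
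\end{proof}

The diagrams $D=G[s_1]$ and $D'=G[s_2]$ have $37$ crossings and are equivalent by Lemma~\ref{band}. Each has a short component of length $24$ and a long one of length $50$.

\begin{lemma}\label{ex} The diagrams $D,D'$ are minimal. They are not related by moves $\Omega_3$ and isomorphisms.
\end{lemma}

\begin{proof} Let $t$ be the inserted crossing of $D$. Label the edge entering the $k$-th letter of $K_i$ by $k+i$, and the edge leading from $K_i$ into $t$ by $25+i$, where $i=1,2$ in the latter case. This is a $1$-labeling, and $t$ is even. The two edges entering $z_p(i,j)$ have labels $p-1+i+j$ and $p^*-1+i+j$. They are equal modulo $2$, so all $36$ crossings of $G$ are odd. One smoothing of $t$ gives $G$, and the other gives a diagram with two components. Thus $\langle D\rangle_G=1$, and Corollary~\ref{low} gives minimality.

Consider a diagram with a short and a long component such that some smoothing of a self-crossing $t$ of the long component is rigid. Every triangle of this diagram has $t$ as a vertex, since otherwise it would survive the smoothing. The smoothing is opening, since otherwise it would produce a bigon. By Case~1 in the proof of Lemma~\ref{inv}, the move $\Omega_3$ leads to a diagram of the same kind. The two sides at $t$ lie on the long component. Hence, on the short component, the move can only transpose two crossings with the long one. The positions of the self-crossings in the short word are therefore unchanged.

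Both $D$ and $D'$ are of this kind. The cyclic sequences of distances between consecutive occurrences of self-crossings in their short words $K_3$ and $K_1$ are
$$(3,5,1,5,3,3,3,1)\qquad\mbox{and}\qquad(3,1,5,1,3,3,3,5).$$
Only the first contains $5,1,5$. So they do not differ by a rotation or a reflection.
\end{proof}

\section{Rows of cables}\label{rows}

Fix $m$ and $a$ as in Theorem~\ref{main}. Put $a_i=2^{i-1}a$ for $i=1,\dots,m$ and $N=a_1+\dots+a_m$. Let $F$ be the diagram with components
\begin{align*}
K_h&=y_{0h}y_{1h}\dots y_{mh} && (h=1,\dots,N),\\
C_k&=y_{k1}y_{k2}\dots y_{kN} && (k=1,\dots,m),\\
C_0&=z_1\dots z_a\,y_{01}y_{02}\dots y_{0N},
\end{align*}
and $a$ one-letter components $z_1,\dots,z_a$, called {\em markers}. The components $K_h$ form a band.

Let $\pi$ be an ordering of $\{1,\dots,m\}$. Divide $\{1,\dots,N\}$ into consecutive intervals of lengths $a_i$, taken in the order $\pi$. Let $w_\pi$ be the product, with increasing indices, of all $s_h$ such that $h$ and $h+1$ lie in one interval. Put $D_\pi=F[w_\pi]$. The strands from the interval of length $a_i$ form one component $A_i$ of $D_\pi$, which we call a {\em cable} of size $a_i$. The diagram $D_\pi$ has $n=(m+2)N+a-m$ crossings. By Lemma~\ref{band}, all the $D_\pi$ are equivalent.

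\begin{lemma}\label{surplus} Let $E$ be obtained from $D_\pi$ by moves. Then $[A_i,C_k]\geq a_i$ for all $i,k$, the subdiagram $A_i\cup C_i$ has at least $2a_i-1$ crossings, and every marker crosses $C_0$.
\end{lemma}

\begin{proof} The last assertion follows from the invariance of parity of $[X,Y]$. For the others, erase all components except $A_i$ and $C_k$. Label $A_i$ by $0$ and $C_k$ by $1$. For this $0$-labeling, and all labelings transported from it, the odd crossings are the common crossings of the two components.

Let $G_i$ consist of the word $x_1\dots x_{a_i}$ and the one-letter words $x_1,\dots,x_{a_i}$. It is rigid. A state of the initial diagram $A_i\cup C_k$ giving $G_i$ must keep all $a_i$ odd crossings. Smoothing all self-crossings of $A_i$ along the band does give $G_i$. In any other state, the first crossing of the braid that is smoothed across the band joins two odd crossings by an edge. The result has two components of length greater than $1$ and is not $G_i$. So $\langle A_i\cup C_k\rangle_{G_i}=1$, and Corollary~\ref{low} applies with $g=a_i$ and $r=a_i-1$.
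\end{proof}

We can therefore select in $E$ the following disjoint sets of crossings: $2a_i-1$ in each $A_i\cup C_i$, $a_i$ between $A_i$ and each $C_k$ with $k\neq i$, and one between each marker and $C_0$. Altogether $n$ crossings are selected, so $D_\pi$ is minimal. If $E$ has $n+e$ crossings, then $e$ of them are not selected. In particular, for $i\ne j$,
\begin{equation}\label{budget}
[A_i,A_j]+([A_i,C_0]-a_i)+([A_j,C_0]-a_j)\leq e.
\end{equation}
Call a marker {\em clean} in $E$ if its word has one letter. At most $2e$ markers are not clean.

Suppose that $E$ is isomorphic to $D_{\pi'}$. Then $e=0$, all markers are clean, and $[A_i,C_0]=a_i$. The isomorphism must carry markers to markers, hence $C_0$ to $C_0$, and hence $A_i$ to $A_i$, the sizes being distinct. It may reverse the orientation of $C_0$.

\section{Coverings}

Let $Z$ be a component of a diagram $E$, and let $E\setminus Z$ be obtained by erasing $Z$. Assign to each edge or circle of $E\setminus Z$ the number modulo $2$ of letters erased from it. This cocycle defines a double covering $E_Z\to E\setminus Z$. The graph $E_Z$ inherits the relation of being opposite and is again a diagram.

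\begin{lemma}\label{double} A move on $E$ whose polygon has no side on $Z$ lifts to two moves on $E_Z$. Any other move preserves $E\setminus Z$ and, up to isomorphism of coverings, $E_Z$.
\end{lemma}

\begin{proof} In the first case the cocycle vanishes on the sides, and the polygon lifts to two disjoint polygons. In the second case the cocycle is unchanged, unless the move is $\Omega_3$ with exactly one side on $Z$. Such a move carries two erased letters across the surviving vertex, one along each strand. This adds the coboundary of that vertex to the cocycle.
\end{proof}

From now on fix a sequence of moves $E_0=D_\pi,E_1,\dots,E_L$ and two cables $A,B$ such that $A$ precedes $B$ in $\pi$. Let $u,v$ be their sizes and put $d=\max(u,v)\geq2$. Write $C$ for $C_0$, oriented in $E_0$ as its word is written. Let $H_k$ be obtained from $E_k$ by erasing everything except $A$, $B$, $C$, and the markers.

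\begin{lemma}\label{tower} There are $d$-sheeted coverings $\widetilde H_k\to H_k$ such that each move of the sequence $(H_k)$ lifts to $d$ moves turning $\widetilde H_k$ into $\widetilde H_{k+1}$, an identity step lifts to an isomorphism, and the following hold.
\begin{enumerate}
\item The cable $A$ has $u$ lifts, each of degree $d/u$, and $B$ has $v$ lifts, each of degree $d/v$.
\item The component $C$ has $d$ lifts $C^1,\dots,C^d$, and each marker $M$ has $d$ lifts $M^1,\dots,M^d$.
\item In $\widetilde H_0$ every lift of $A$ or $B$ crosses every $C^s$ exactly once, and the only crossing of $M^s$ is with $C^s$.
\end{enumerate}
\end{lemma}

\begin{proof} At first retain $C_1$ and $C_2$ as well. Apply Lemma~\ref{double} to the whole sequence with $Z=C_1$. In the initial diagram this amounts to cutting the band along $C_1$ and gluing two copies cyclically. In particular, $C_2$ has two lifts, each crossing every strand of the new band once and meeting nothing else. Apply Lemma~\ref{double} to the lifted sequence, with $Z$ one of these lifts. The band is doubled again, and the other lift gives two new ones. Repeat until the degree is $d$, and then erase the remaining lifts of $C_2$.

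The diagram $\widetilde H_0$ consists of $d$ copies of the cut band, glued cyclically, each with its own copy of $C$ and of the markers. In each copy the strands of $A$ undergo a cycle of length $u$, and those of $B$ a cycle of length $v$. Both lengths divide $d$. This proves the three assertions for $k=0$. Lifted moves and isomorphisms of coverings preserve the number of lifts and their degrees.
\end{proof}

The letters $\alpha$ and $\beta$ will denote lifts of $A$ and $B$, respectively.

\section{Counting third moves}

Fix a moment $k$. Let $U,V$ be distinct components of the covering, other than the $C^s$. Denote by $J_s(U,V)\in\Z_2$ the parity of the number of moves $\Omega_3$ between $\widetilde H_0$ and $\widetilde H_k$ whose sides lie on $U$, $V$, and $C^s$. Define two vectors in $\Z_2^d$ by
$$J(U,V)=(J_s(U,V))_s,\qquad \ell(U)=([U,C^s])_s.$$
The second does not depend on $k$. By Lemma~\ref{tower}, $\ell(\alpha)=\ell(\beta)=(1,\dots,1)$, and $\ell(M^s)$ is the $s$-th basis vector.

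\begin{lemma}\label{swap} If $[U,V]=0$ in both $\widetilde H_0$ and $\widetilde H_k$, then $J(U,V)$ is a multiple of $\ell(U)$.
\end{lemma}

\begin{proof} In any diagram of the lifted sequence choose a point $\xi$ of $U$ that is not a crossing. For each common crossing $x$ of $U$ and $V$, count modulo $2$ the crossings with $C^1,\dots,C^d$ on an arc of $U$ from $\xi$ to $x$. This gives an element of $\Z_2^d/\langle\ell(U)\rangle$ independent of the arc. Let $\Theta$ be the sum of these elements. Since $[U,V]$ is even, $\Theta$ does not depend on $\xi$.

To follow $\Theta$ through a move, take $\xi$ outside the polygon. The moves $\Omega_1$ and $\Omega_2$ preserve $\Theta$. A move $\Omega_3$ affects it only by transposing, on $U$, a crossing with $V$ and a crossing with some $C^s$. This happens exactly when the sides lie on $U,V,C^s$, and then the $s$-th basis vector is added to $\Theta$. As $\Theta=0$ at both ends, $J(U,V)$ vanishes in the quotient.
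\end{proof}

Put $o(\alpha,\beta)=J_1(\alpha,\beta)$. Let $P$ and $Q$ be the sets of crossings of $C$ with $A$ and with $B$ in $H_k$. Each element of $P\cup Q$ has exactly one lift on each $C^s$. Call $\alpha$ or $\beta$ {\em $s$-good} if it crosses $C^s$ exactly once in $\widetilde H_k$. The projection of this crossing is then denoted by $p_s(\alpha)\in P$ or $q_s(\beta)\in Q$.

\begin{lemma}\label{order} Suppose that a marker $M$ is clean in $E_k$. Order $P\cup Q$ along $C$, starting from the crossing with $M$. If $\alpha,\beta$ are $s$-good and do not cross in $\widetilde H_k$, then $o(\alpha,\beta)=1$ if and only if $q_s(\beta)<p_s(\alpha)$.
\end{lemma}

\begin{proof} Consider the crossings of $C^s$ with $\alpha$, with $M^s$, and with $\beta$. The number of crossings of each of these three kinds is odd throughout the sequence. Let $T\in\Z_2$ count the triples, with one crossing of each kind, that occur on $C^s$ in the cyclic order $\alpha,M^s,\beta$. In $\widetilde H_0$ we have $T=0$, because $A$ precedes $B$.

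The moves $\Omega_1$ and $\Omega_2$ preserve $T$. Transposing adjacent crossings of two different kinds changes $T$ by the number of crossings of the third kind, that is, by $1$. Hence in $\widetilde H_k$
$$T=J_s(\alpha,\beta)+J_s(\alpha,M^s)+J_s(\beta,M^s).$$
No two of $\alpha,\beta,M^s$ cross in $\widetilde H_0$ or in $\widetilde H_k$. By Lemma~\ref{swap}, $J(\alpha,M^s)$ is a multiple both of $(1,\dots,1)$ and of a basis vector. Since $d\geq2$, it is zero, and so is $J(\beta,M^s)$. The same lemma gives $J_s(\alpha,\beta)=J_1(\alpha,\beta)$. Thus $T=o(\alpha,\beta)$.

In $\widetilde H_k$ there is just one crossing of each kind. So $T=1$ exactly when $q_s(\beta)<p_s(\alpha)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The first claim is Lemma~\ref{ex}. For the second, take one diagram $D_\pi$ for each pair of mutually reverse orderings. These $m!/2$ diagrams are equivalent and minimal by Section~\ref{rows}. Suppose that a sequence $E_0,\dots,E_L$ joins two of them, $D_\pi$ and $D_{\pi'}$, and that all its terms have fewer than $n+a/16$ crossings. Then every term has a clean marker.

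In $E_L$ the cables follow the markers along the transported orientation of $C$ in the order $\pi'$ or its reverse. Neither is $\pi$. So we can choose cables $A,B$ such that $A$ precedes $B$ in $E_0$ and follows it in $E_L$. Consider the $u\times v$ matrix $o(\alpha,\beta)$. At the moment $0$ all its entries are $0$. At the moment $L$ they are all $1$, by Lemma~\ref{order}. A triangle with sides on $A,B,C$ has only one lift with a side on $C^1$, so each step changes at most one entry. Since $uv$ is even, there is a moment $k$ at which exactly half of the entries are $1$.

We work at this moment. Let $E_k$ have $n+\eps a$ crossings, where $\eps<1/16$. Order $P\cup Q$ by means of a clean marker. Write $|P|=u+2t_A$ and $|Q|=v+2t_B$. By~(\ref{budget}),
$$[A,B]+2t_A+2t_B\leq\eps a.$$
Every $\alpha$ crosses $C^s$ an odd number of times. Hence, for each $s$, at most $t_A$ lifts of $A$ fail to be $s$-good, and together they have at most $3t_A$ crossings with $C^s$. The same holds for $B$ and $t_B$.

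Let $R(\alpha)$ be the number of $\beta$ with $o(\alpha,\beta)=1$. For $p\in P$ let $f(p)$ be the number of $q\in Q$ with $q<p$. We claim that
\begin{equation}\label{row}
|R(\alpha)-f(p_s(\alpha))|\leq\tfrac32\eps v\qquad\mbox{if $\alpha$ is $s$-good.}
\end{equation}
Indeed, $\alpha$ has $(d/u)[A,B]$ crossings with lifts of $B$, and $d/u\leq v/a$. Call $\beta$ matched if it is $s$-good and does not cross $\alpha$. The number of unmatched lifts of $B$, and the number of elements of $Q$ not of the form $q_s(\beta)$ with $\beta$ matched, are both at most
$$3t_B+\frac va\,[A,B]\leq\tfrac32\eps v.$$
By Lemma~\ref{order}, the matched lifts contribute equally to $R(\alpha)$ and to $f(p_s(\alpha))$. This proves~(\ref{row}).

We next show that $f$ is almost constant. Call a pair $(s,p)$, with $p\in P$, bad if the lift of $p$ on $C^s$ lies on a lift of $A$ that is not $s$-good. There are at most $3t_Ad$ bad pairs. So some lift $\alpha_0$ of $A$ carries at most $3t_Ad/u$ of the corresponding crossings. On the other hand, every $p\in P$ has exactly $d/u$ lifts on $\alpha_0$. It follows that all elements of $P$, with at most $3t_A\leq\frac32\eps u$ exceptions, have the form $p_s(\alpha_0)$ for some $s$ such that $\alpha_0$ is $s$-good. Call these elements {\em typical}. By~(\ref{row}),
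$$|f(p)-R(\alpha_0)|\leq\tfrac32\eps v\qquad\mbox{for typical $p$.}$$

With at most $4t_A\leq2\eps u$ exceptions, a lift $\alpha$ is $1$-good and $p_1(\alpha)$ is typical. For such $\alpha$, inequality~(\ref{row}) gives $|R(\alpha)-R(\alpha_0)|\leq3\eps v$. All values of $R$ lie between $0$ and $v$, and their mean is $v/2$. Hence $|R(\alpha_0)-v/2|\leq5\eps v$, and
\begin{equation}\label{half}
|f(p)-v/2|\leq\tfrac{13}2\eps v\qquad\mbox{for typical $p$.}
\end{equation}

Now apply the same argument to the columns of the matrix. Let $g(q)$ be the number of $p\in P$ with $p>q$. We obtain a set of typical elements of $Q$, missing at most $\frac32\eps v$ elements, such that
\begin{equation}\label{halfq}
|g(q)-u/2|\leq\tfrac{13}2\eps u\qquad\mbox{for typical $q$.}
\end{equation}

By~(\ref{half}), the first typical element of $P$ is preceded by at least $(\frac12-\frac{13}2\eps)v$ elements of $Q$. Since $\eps<1/16$, this exceeds $\frac32\eps v$. So one of them, $q$, is typical. It precedes all typical elements of $P$, whence
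$$g(q)\geq(1-\tfrac32\eps)u>(\tfrac12+\tfrac{13}2\eps)u.$$
This contradicts~(\ref{halfq}) and proves the second claim.

\section{Corollaries}

\begin{theorem} For arbitrarily large $n$ there are two equivalent minimal diagrams with $n$ crossings for which the least number of additional crossings needed to join them lies between $n/576$ and $2n$.
\end{theorem}

\begin{proof} Take $m=3$ in Theorem~\ref{main}. Then $N=7a$ and $n=36a-3$, which gives the lower bound.

For the upper bound, consider the colorings of $\{1,\dots,N\}$ with $a_i$ elements of color $i$. Associate with a coloring the permutation $\sigma$ sending each element to the cyclically next one of the same color. The word $w_\pi$ is a reduced word for such a permutation, with a suitable convention for products. At most $3N$ inversions of $\sigma$ involve the last element of a color. Every other inversion has the form $h<k<\sigma(k)<\sigma(h)$, and for given $k$ there is at most one such $h$ of each color. So $\sigma$ has length at most $6N$.

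Any two colorings are joined by transpositions of adjacent elements of different colors, and each of these conjugates $\sigma$ by some $s_h$. As in Lemma~\ref{band}, we pass from a reduced word $w$ to $s_hws_h$ by adding two crossings. By Tits' theorem \cite{Ti}, the Coxeter relations turn any word into any reduced word for the same permutation without increasing its length. So $6N+2\leq2n$ additional crossings suffice.
\end{proof}

By a {\em local move} we mean the replacement of a fixed fragment of a diagram by another fixed fragment with the same ends, obtained from the first by Reidemeister moves.

\begin{theorem} For every finite set of local moves and every integer $b\geq0$ there is a free link with two minimal diagrams that cannot be joined by these moves using at most $b$ additional crossings.
\end{theorem}

\begin{proof} There is a number $c$ such that each of the given moves, and each of their inverses, is realized by Reidemeister moves adding at most $c$ crossings. Apply the second claim of Theorem~\ref{main} with $a>16(b+c)$.
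\end{proof}

\end{document}
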